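\documentclass{llncs}
\usepackage{amsmath,amssymb,enumerate,boxedminipage}
\newtheorem{observation}{Observation}
\newcommand{\load}{\operatorname{load}}
\newcommand{\collapse}{\ensuremath{\mathsf{NP}\subseteq\mathsf{coNP}/\mathrm{poly}}}
\newcommand{\clm}[2]{\medskip\noindent{\bf Claim #1.} {\em #2}\par\medskip\noindent}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{Tight Kernel Bounds for Deletion to a Planar Graph of Given Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We are given a planar graph with a target degree for each vertex and with weights and costs on its vertices and edges. The task is to delete vertices of weight at most~$k_v$ and edges of weight at most~$k_e$, at cost at most~$C$, so that all remaining vertices have their target degrees. Dabrowski, Golovach, van~'t~Hof, Paulusma and Thilikos showed that this problem and its connected variant have polynomial kernels, of unspecified degree, for the parameter $k=k_v+k_e$. We determine the degree. Both problems have kernels with $O(k^4)$ vertices and $O(k^4\log(k+C))$ bits. Unless \collapse, neither can be compressed to $O(k^{4-\varepsilon})$ bits, even for unit weights and $C\le k^2$. Without costs, the optimal exponent is~$3$. We also give polynomial kernels for both problems on graphs that exclude any fixed topological minor.
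\end{abstract}

\section{Introduction}

In a graph modification problem we try to give a graph some property by a small number of local changes. For hereditary properties there are general results: vertex deletion is {\sf NP}-hard whenever the property is non-trivial~\cite{LY}, and it is fixed-parameter tractable whenever there are finitely many forbidden induced subgraphs~\cite{Cai}. Having prescribed degrees is not a hereditary property and needs other methods.

The parameterized study of such degree constraints goes back to Moser and Thilikos~\cite{MT} and to Mathieson and Szeider~\cite{MS}. Once vertex deletions are allowed, the problem is {\sf W}[1]-hard when parameterized by the number of operations~\cite{MS}. If the largest target degree is added to the parameter, then the deletion problem has a polynomial kernel~\cite{MS}. Variants with edge additions were studied by Golovach~\cite{Gol} and by Froese, Nichterlein and Niedermeier~\cite{FNN}; see also the survey~\cite{CDFG}.

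Dabrowski, Golovach, van~'t~Hof, Paulusma and Thilikos~\cite{DGHPT} left the degrees unbounded and restricted the graph instead. They introduced the following problem.

\begin{center}
\begin{boxedminipage}{.99\textwidth}
\textsc{Deletion to a Planar Graph of Given Degrees (DPGGD)}\\
\begin{tabular}{r p{0.8\textwidth}}
\textit{Instance:} & A planar graph $G=(V,E)$, budgets $k_v,k_e,C\in\mathbb N_0$, targets $\delta\colon V\to\mathbb N_0$, weights $w\colon V\cup E\to\mathbb N$ and costs $c\colon V\cup E\to\mathbb N_0$.\\
\textit{Question:} & Are there $U\subseteq V$ and $D\subseteq E$ with $w(U)\le k_v$, $w(D)\le k_e$ and $c(U\cup D)\le C$ such that each vertex $v$ of $G-U-D$ has degree $\delta(v)$?
\end{tabular}
\end{boxedminipage}
\end{center}

\noindent
In the variant DCPGGD, the graph $G-U-D$ must also be connected. We write $k=k_v+k_e$ and call an instance \emph{cost-free} if $c\equiv0$ and $C=0$.

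The main results of~\cite{DGHPT} are polynomial kernels for DPGGD and DCPGGD. They have $k^{O(\alpha)}$ and $k^{O(\alpha^2)}$ vertices, respectively, where $\alpha$ is an unspecified constant coming from the protrusion decompositions of Bodlaender et al.~\cite{Meta}. We know of no later improvement and of no previous lower bound.

\head{Our Results.}
We prove that DPGGD and DCPGGD have kernels with $O(k^4)$ vertices, and with $O(k^3)$ vertices for cost-free instances (Theorem~\ref{thm:upper}). These kernels have $O(k^4\log(k+C))$ and $O(k^3\log k)$ bits. Unless \collapse, neither exponent in the number of bits can be lowered, even if all weights are~$1$, only vertices may be deleted and $C\le k^2$ (Theorem~\ref{thm:lower}). Thus even the unweighted problem behaves differently from the many problems that have linear kernels on planar graphs~\cite{Meta}. We also show that planarity can be weakened to the exclusion of any fixed topological minor, at the price of a larger exponent (Theorem~\ref{thm:top}).

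Our kernels use neither protrusion decompositions nor treewidth. It is known that a connected set of vertices that already have their target degrees, a \emph{clean region}, is deleted completely or not at all~\cite{MT,MS}. We find a set of $O(k^3)$ vertices outside which every component behaves in this way. To find it we count common neighbours, as Philip, Raman and Sikdar~\cite{PRS} did for \textsc{Dominating Set}. As in~\cite{DGHPT}, we then tabulate the optimal partial solutions of certain parts of the graph. We store each table in a small planar gadget, and the same gadget yields the lower bounds.

\section{Preliminaries}

Graphs are finite and simple, and the empty graph counts as connected. We write $[i,j]$ for $\{i,\dots,j\}$. For a vertex set $X$, let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$, and let $e(v,X)$ be the number of neighbours of $v$ in $X$. For an edge set $D$, let $V(D)$ be its set of endpoints and $d_D(v)$ the number of its edges at $v$.

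A planar graph on $n$ vertices has at most $3n$ edges, and at most $2n$ if it is bipartite. Contracting connected sets gives the following standard consequence.

\begin{lemma}\label{lem:planar}
Let $G$ be planar, let $A\subseteq V(G)$, and let $\mathcal K$ be a family of disjoint connected vertex sets of $G-A$. At most $2|A|$ sets $K\in\mathcal K$ satisfy $|N(K)\cap A|\ge3$, and the sum of $|N(K)\cap A|$ over these sets is at most $6|A|$. At most $3|A|$ distinct two-element sets have the form $N(K)\cap A$.
\end{lemma}

\noindent{\bf Solutions and Surpluses.}
As observed in~\cite{DGHPT}, it is never useful to delete an edge at a deleted vertex. We therefore require $D\subseteq E(G-U)$ in every \emph{solution} $(U,D)$. Weights are positive, so $|U|+|D|\le k$. The vertices outside $U$ \emph{survive}. The \emph{surplus} of $v$ is $r(v)=d_G(v)-\delta(v)$, and the degree condition at a surviving vertex $v$ reads
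\begin{equation}\label{eq:deg}
e(v,U)+d_D(v)=r(v).
\end{equation}
We describe instances by $r$ rather than $\delta$. When we change a graph, surpluses stay the same unless we say otherwise. At the end we put $\delta(v)=d(v)-r(v)$. If this is negative, we put $\delta(v)=d(v)+1$ instead, which equally prevents $v$ from surviving.

A vertex is \emph{forced} if every solution deletes it. To \emph{remove} a forced vertex, we delete it, subtract its weight and cost from the budgets and lower the surpluses of its neighbours by one. We answer no if a budget becomes negative.

\head{Parameterized Complexity.}
A \emph{compression} is a polynomial-time map to equivalent instances of some fixed language whose length is bounded by a function of the parameter. It is a \emph{kernel} if it maps to the same problem and the new parameter is bounded as well. We use the following special case of a theorem of Bodlaender, Jansen and Kratsch, which builds on work of Dell and van Melkebeek~\cite{DvM}.

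\begin{lemma}[\cite{BJK}]\label{lem:comp}
Let $\mathcal Q$ be a parameterized problem and let $\gamma,\varepsilon>0$. Suppose that a polynomial-time algorithm maps any $t$ CNF formulas on the same $n$ variables, with three distinct variables per clause, to an instance of $\mathcal Q$ with parameter $k\le t^{1/\gamma+o(1)}n^{O(1)}$ that is a yes-instance if and only if some formula is satisfiable. Then $\mathcal Q$ has no compression with $O(k^{\gamma-\varepsilon})$ bits unless \collapse.
\end{lemma}

Frank and Tardos~\cite{FT} showed that any $a\in\mathbb Z^N$ can be replaced in polynomial time by an integer vector with $O(N^3)$-bit entries without changing the sign of $a\cdot b$ for any $b\in\{-1,0,1\}^N$. Following~\cite{EKMR}, we may apply this to the vector formed by all costs and $C$. Hence the bit size of each of our kernels can also be bounded by a polynomial in $k$ alone.

\section{The Kernels}

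We treat both problems together. We assume that $1\le k<|V(G)|$, since otherwise the instance is trivial or already small. We begin with three tools.

\head{Frames.}
Suppose that all surpluses lie in $[0,k]$. A \emph{frame} consists of a set $A\subseteq V(G)$ and, for each $v\notin A$, a set $Y_v\subseteq N(v)\cap A$, where $Y_v=\emptyset$ if $r(v)=0$. Its \emph{equations} are
\[
|U\cap Y_v|=r(v)\qquad(v\notin A).
\]
We will choose frames whose equations hold in every solution. Once a frame is chosen, we keep its list of equations fixed while we change $G-A$.

A \emph{piece} is the vertex set $K$ of a component of $G-A$. Put
\[
F(K)=\bigcup_{v\in K}\bigl((N(v)\cap A)\setminus Y_v\bigr),\qquad
\mu(a,K)=\min\{e(a,K),r(a)+1\}.
\]
The \emph{profile} of $K$ consists of $N(K)$, $F(K)$ and the numbers $\mu(a,K)$ for $a\in N(K)$. The sum of these numbers is $\load(K)$.

If the equations hold, then a surviving vertex $v\notin A$ loses $r(v)$ neighbours in $Y_v$. It therefore satisfies~\eqref{eq:deg} exactly when it loses nothing else. This gives the following.

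\begin{observation}\label{obs:piece}
Let $U$ satisfy the equations and let $D\subseteq E(G-U)$. Then \eqref{eq:deg} holds at all surviving vertices outside $A$ if and only if $V(D)\subseteq A$ and every piece $K$ satisfies $K\subseteq U$ or $(K\cup F(K))\cap U=\emptyset$.
\end{observation}

A deleted piece takes $e(a,K)$ neighbours from $a\in A$, and all values above $r(a)$ have the same effect. A surviving piece stays connected and is adjacent precisely to $N(K)\setminus U$. So for solutions that satisfy the equations, in either problem, \emph{only the profile, weight and cost of a piece matter}.

\begin{lemma}\label{lem:shrink}
Let $K$ be a piece and let $X\subseteq K$. In polynomial time we can replace $K$ by a piece $K'$ with the same profile, weight and cost such that $X\subseteq K'\subseteq K$ and $|K'|\le2(\load(K)+|X|)+1$. The new graph is a topological minor of $G$, no vertex gains a neighbour in $A$, and the vertices of $X$ keep their surpluses and their neighbours in $A$.
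\end{lemma}

\begin{proof}
For each $a\in N(K)$ choose $\mu(a,K)$ neighbours of $a$ in $K$. If $a\in F(K)$, include a neighbour $v$ with $a\notin Y_v$. Let $R$ consist of $X$ and the chosen vertices; if there are none, let $R$ be any one vertex of $K$. Replace $G[K]$ by a minimal subtree containing $R$. For each tree vertex $v\notin R$, delete its edges to $A$, put $r(v)=0$ and $Y_v=\emptyset$, and suppress $v$ if it has degree~$2$.

The remaining set $K'$ has fewer than $2|R|$ vertices. We have $F(K')=F(K)$ and $\mu(a,K)\le e(a,K')\le e(a,K)$ for all $a\in A$, so the profile is unchanged. As $|K'|\le w(K)$, we can distribute $w(K)$ and $c(K)$ over $K'$ with all weights positive. The tree edges get weight~$1$ and cost~$0$.\qed
\end{proof}

\noindent{\bf The Table Gadget.}
A \emph{locked} vertex or edge is one that may not be deleted. In this section we lock an element by giving it a weight that exceeds the final budgets.

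A \emph{switch} is a star, initially a single centre, whose vertices have surplus~$0$. To \emph{attach} it to a vertex $v$ with \emph{multiplicity} $x$, we give it $x$ new leaves and make them adjacent to $v$. If its neighbours survive and no edge at it is deleted, then \eqref{eq:deg} holds on a switch exactly when it is deleted completely or not at all. We can give it any cost, and any weight that is at least its number of vertices. For drawings we may treat it as a single vertex.

A \emph{table} is a finite set $\mathcal T\subseteq[0,p]\times[0,q]\times\mathbb N_0$ of \emph{rows}, each with a cost. Its gadget $\Gamma$ between two vertices $a$ and $b$ is built from a path
\[
u_0\,s_1\,v_1\,t_1\,u_1\,s_2\,v_2\,t_2\,u_2\cdots s_q\,v_q\,t_q\,u_q
\]
as follows.
\begin{itemize}
\item All $u_i$, $v_i$ and $s_i$ have surplus~$1$ and are adjacent to $b$. The $u_i$ and $v_i$ are locked, and $u_0$ is also adjacent to $a$.
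\item Each $s_i$ has a pendant neighbour $s_i'$. The $s_i'$ and $t_i$ have surplus~$0$. The $s_i$, $s_i'$ and $t_i$ have weight~$1$ and cost~$0$.
\item For each row $(x,y,h)$ there is a switch with weight $p+2+h$ and with the cost of the row. It is attached to $a$ with multiplicity $x$ and to $u_y$ with multiplicity~$1$.
\end{itemize}
All edges are locked. The vertices other than $a,b$ are \emph{inner}, and there are $O(1+q+(p+1)|\mathcal T|)$ of them. Drawing the path horizontally, with $a$ above it and $b$ below it, shows that $\Gamma+ab$ is planar. Put $\beta=p+2q+2$.

\begin{lemma}\label{lem:gadget}
Suppose that $a$ survives. Call a set of unlocked inner vertices \emph{valid} if, when it is deleted, \eqref{eq:deg} holds at all surviving inner vertices.
\begin{enumerate}[(i)]
\item If $b$ is deleted, then the empty set is the unique valid set, and $\Gamma-b$ is connected.
\item If $b$ survives, then the valid sets correspond bijectively to the rows. The set for $(x,y,h)$ contains $x$ neighbours of $a$ and $y$ neighbours of $b$, has weight $\beta+h$ and the cost of the row, and leaves $\Gamma$ connected.
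\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the vertices $u_i$ and $v_i$ can lose no further neighbour, so all switches and all $s_i$ and $t_i$ survive. Then $s_i$ can lose no further neighbour, so $s_i'$ survives.

In (ii), every $s_i'$ is deleted: this follows from~\eqref{eq:deg} at $s_i$ if $s_i$ survives, and from $r(s_i')=0$ otherwise. The condition at $v_i$ says that exactly one of $s_i,t_i$ is deleted, and the condition at $u_i$ forbids deleting both $t_i$ and $s_{i+1}$. So the deleted path vertices are $s_1,\dots,s_y,t_{y+1},\dots,t_q$ for some $y\in[0,q]$. They satisfy every $u_i$ except $u_y$. Hence exactly one switch is deleted, and it is attached to $u_y$. Conversely, each such choice is valid. Its weight is $2q+(p+2+h)$, and it leaves $\Gamma$ connected because all $u_i$ and $v_i$ are adjacent to $b$.\qed
\end{proof}

\noindent{\bf Forcing by Counting.}
The last tool is a high-degree rule.

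\begin{lemma}\label{lem:count}
Let $L$ be a set of vertices of positive surplus, let $Z$ be a set of vertices that survive in every solution, and let $\tau\ge1$. Suppose that any two vertices outside $Z$ have at most $\tau$ common neighbours in $L$. In polynomial time we can find a forced vertex, or answer no, or conclude that $|L|\le k^2(\tau+1)+k$.
\end{lemma}

\begin{proof}
Every solution satisfies $L\subseteq U\cup N(U)\cup V(D)$. If $u\notin Z$ survives, then each element of $U\cup D$ covers at most $\tau+1$ vertices of $N(u)\cap L$ in this way. So every $u\notin Z$ with $e(u,L)>k(\tau+1)$ is forced. If there is no such vertex, then each element of $U\cup D$ covers at most $k(\tau+1)+1$ vertices of $L$, and the stated bound is necessary for a solution to exist.\qed
\end{proof}

We can now prove the upper bounds for planar graphs.

\begin{theorem}\label{thm:upper}
DPGGD and DCPGGD have kernels with $O(k^4)$ vertices and $O(k^4\log(k+C))$ bits. Cost-free instances have cost-free kernels with $O(k^3)$ vertices and $O(k^3\log k)$ bits. In both cases the new parameter is $O(k^3)$.
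\end{theorem}

\begin{proof}
Put $\lambda=1$ if the instance is cost-free and $\lambda=k$ otherwise. We aim for $O(\lambda k^3)$ vertices. Throughout, $k$ keeps its original value.

We first apply seven rules in the order given. Whenever one of them finds a forced vertex, we remove that vertex. Whenever the graph loses a vertex, we return to the first rule. Call a vertex \emph{high} if its surplus is at least~$3$.

\begin{quote}
{\bf Surplus rule.} A vertex with surplus outside $[0,k]$ is forced. If more than $3k$ vertices are high, answer no.
\end{quote}

The first part follows from~\eqref{eq:deg}. For the second, let $H$ be the set of high vertices that survive in a solution. Counting the edges of the planar bipartite graph between $H$ and $U$ gives
\[
3|H|\le\sum_{v\in H}r(v)\le2(|H|+|U|)+2|D|\le2|H|+2k .
\]
Hence
\begin{equation}\label{eq:high}
|H|\le2k\qquad\text{and}\qquad\sum_{v\in H}r(v)\le6k,
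\end{equation}
and at most $k$ further high vertices are deleted.

\clm{A}{In a planar instance with parameter at most $k$, suppose that distinct vertices $a,b$ have more than $3k$ common neighbours of surplus $\rho$. Then every solution deletes exactly $\rho$ of $a,b$.}
As there is no $K_{3,3}$, a vertex of $U\setminus\{a,b\}$ equals or is adjacent to at most three of these common neighbours. An edge of $D$ meets at most two. So one of them survives and loses nothing except its neighbours in $U\cap\{a,b\}$. This proves Claim~A.

\medskip
Call $a$ and $b$ \emph{partners} if they have more than $3k$ common neighbours of surplus~$1$. Every solution deletes exactly one of two partners. Claim~A justifies the next rule.

\begin{quote}
{\bf Pair rule.} A vertex with more than $k$ partners is forced. So are two vertices with more than $3k$ common neighbours of surplus~$2$. If neither case occurs and there are more than $k^2$ pairs of partners, answer no.
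\end{quote}

Let $S$ be the set of vertices that have a partner, so $|S|\le2k^2$. Let $W$ consist of the vertices outside $S$ with positive surplus, except those of surplus~$1$ that are adjacent to both vertices of some pair of partners. Any two vertices have at most $9k$ common neighbours in $W$: at most $3k$ of surplus~$1$, at most $3k$ of surplus~$2$ and at most $3k$ high ones.

\begin{quote}
{\bf Size rule.} Apply Lemma~\ref{lem:count} with $L=W$, $Z=\emptyset$ and $\tau=9k$.
\end{quote}

Now $A=S\cup W$ has $O(k^3)$ vertices. Each $v\notin A$ has surplus $0$ or $1$. In the latter case let $Y_v$ be a pair of partners in $N(v)$. This is a frame whose equations hold in every solution. We add the equation $|U\cap\{a,b\}|=1$ for every remaining pair of partners.

Call $a\in A$ \emph{protected} if the pieces $K$ with $a\in F(K)$ have total weight more than $k$. One of these pieces survives, so $a$ survives in every solution by Observation~\ref{obs:piece}. If $a$ is not protected, then these pieces have at most $k$ vertices in total.

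\begin{quote}
{\bf Component rule.} Let $K$ be a piece with $N(K)=\emptyset$. For DPGGD, discard $K$. For DCPGGD, answer yes if $(V(G)\setminus K,\emptyset)$ is a solution; otherwise the vertices of $K$ are forced.

\smallskip
{\bf Protection rule.} A partner of a protected vertex is forced. If the surpluses of the protected high vertices sum to more than $6k$, answer no.
\end{quote}

These rules are correct by Observation~\ref{obs:piece} and~\eqref{eq:high}. The next two rules limit the pieces around a high vertex.

\begin{quote}
{\bf Fan rule.} Let $a$ be protected. Take a maximal matching between the pieces adjacent to $a$ and the vertices of $W\setminus\{a\}$, where a piece may be matched to any of its neighbours. Apply Lemma~\ref{lem:count} to the set $L$ of matched vertices, with $Z=\{a\}$ and $\tau=4$.
\end{quote}

To see that the lemma applies, suppose that distinct $u,u'\ne a$ have five common neighbours in $L$. Three of these are matched to pieces that avoid $u$ and $u'$. Contracting those pieces into $a$ gives a $K_{3,3}$, a contradiction.

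After the rule, $|L|=O(k^2)$, and every unmatched piece adjacent to $a$ has its neighbourhood in $L\cup S\cup\{a\}$. Call a piece \emph{wide} if it has at least three neighbours and \emph{narrow} otherwise. By Lemma~\ref{lem:planar}:
\begin{itemize}
\item[$(*)$] Each protected vertex is adjacent to $O(k^2)$ wide pieces and lies in $O(k^2)$ distinct neighbourhoods of narrow pieces.
\end{itemize}

For $a\in S$, let $\mathcal K_a$ be the family of pieces adjacent both to $a$ and to a partner of $a$. Let $W_a$ be the set of neighbours of $a$ in $W$ that have surplus~$1$.

\begin{quote}
{\bf Probing rule.} Let $a\in S$. If more than $8k+2$ pieces of $\mathcal K_a$ have a neighbour in $W_a$, then $a$ is forced. If more than $8k+2$ have a neighbour in $W\setminus W_a$, then the partners of $a$ are forced.
\end{quote}

To justify this, fix a solution. Put $T=U\cup V(D)$ and let $B$ consist of $a$ and its partners, so $|T|\le2k$ and $|B|\le k+1$. Put $L=W_a$ if $a\notin U$ and $L=W\setminus W_a$ if $a\in U$. We must show that at most $8k+2$ pieces of $\mathcal K_a$ have a neighbour in $L$.

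Each $v\in L$ has fewer than $r(v)$ neighbours in $U\cap B$. In the first case this holds because, by the definition of $W$, no partner of $a$ is adjacent to $v$. In the second case it holds because $U\cap B=\{a\}$. So each $v\in L\setminus T$ has a neighbour in $U\setminus B$, and we contract $v$ into that neighbour. Note that $L\subseteq A\setminus B$. A piece of $\mathcal K_a$ that avoids $T$ and had a neighbour in $L$ now has two neighbours in $B$ and one in $T\setminus B$. By Lemma~\ref{lem:planar} there are at most $2(3k+1)$ such pieces. At most $2k$ pieces meet $T$, which gives the bound. Once the rule no longer applies, we have:
\begin{itemize}
\item[$(**)$] For each $a\in S$, only $O(k)$ pieces of $\mathcal K_a$ have a neighbour in $W$.
\end{itemize}

\medskip
From now on the frame is fixed, and we turn to the narrow pieces. Such a piece $K$ is \emph{paired} if $N(K)$ is a pair of partners and \emph{plain} otherwise. In a plain piece all surpluses are $0$, so $F(K)=N(K)$. A paired piece with $F(K)=\emptyset$ is \emph{free}. Each vertex of a free piece is adjacent to both partners or to neither.

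A \emph{bundle} is the family of all plain pieces, or of all free pieces, with a given neighbourhood $N$. A plain bundle is \emph{low} if $N$ has no high vertex. It is \emph{large} if all high vertices of $N$ are protected and one of them, say $v$, has more than $r(v)$ neighbours in the bundle.

To \emph{mark the $m$ best} pieces of a family, we mark the $m$ lightest in the cost-free case. Otherwise we mark the $m$ cheapest of each weight in $[1,k]$. If there are fewer, we mark them all. At most $m\lambda$ pieces get marked. If a solution deletes at most $m$ pieces of the family, including an unmarked piece $K$, then some marked piece that is no heavier and no more expensive than $K$ survives.

\begin{quote}
{\bf Merging rule.} In each low bundle, mark the two best pieces of each profile. For each $a\in S$ and $x\in[1,r(a)]$, mark the $\lfloor r(a)/x\rfloor$ best free pieces $K$ with $e(a,K)=x$. Then, in each low or free bundle, merge the unmarked pieces into one: delete their internal edges and join all their vertices by a path whose edges have weight~$1$ and cost~$0$.
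\end{quote}

The graph stays planar. Indeed, a path joined completely to both ends of an edge $ab$ is planar, so a merged piece with neighbours $a,b$ can be drawn along a former $a$--$b$ path through an unmarked piece. A merged piece with one neighbour can be drawn next to that neighbour.

\begin{quote}
{\bf Shrinking rule.} For each pair of partners choose $3k+1$ common neighbours of surplus~$1$. Apply Lemma~\ref{lem:shrink} to each piece outside the large bundles, where $X$ is the set of chosen vertices in that piece.
\end{quote}

\clm{B}{The merging and shrinking rules produce an equivalent instance, all of whose solutions satisfy the equations.}
The chosen common neighbours are preserved, so the equations remain valid by Claim~A. Shrinking preserves profiles, weights and costs, so it remains to consider merging.

Take a solution of the instance before merging, and consider a low bundle with neighbourhood $N$. If $N$ meets $U$, then the whole bundle is deleted. Otherwise at most two of its pieces are deleted, and we can exchange each deleted unmarked piece for a surviving marked piece of the same profile.

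Next let $K$ be a deleted unmarked free piece, let $a$ be its surviving neighbour and put $x=e(a,K)$. All partners of $a$ are deleted, so $a$ is the only surviving neighbour of every free piece adjacent to $a$. At most $\lfloor r(a)/x\rfloor$ free pieces with $x$ neighbours of $a$ are deleted. We can therefore exchange $K$ for a surviving marked one, without affecting degrees or connectivity.

Hence some solution deletes all or none of the unmarked pieces in each low or free bundle. If it deletes none, then some vertex of $N$ survives and is adjacent to all of them. Merging them thus has no effect on connectivity, and such solutions correspond exactly to the solutions after merging. This proves Claim~B.

\clm{C}{The pieces outside the large bundles have total load $O(\lambda k^3)$.}
Shrinking does not change loads, so we count just before it.

\emph{Wide pieces.} By Lemma~\ref{lem:planar} there are $O(k^3)$ pairs $(a,K)$ with $K$ wide and $a\in N(K)$. We sum $\mu(a,K)$ over them. If $a$ is not high, the term is at most~$3$. The protected high vertices contribute $O(k^2)\sum_a(r(a)+1)=O(k^3)$ by $(*)$ and the protection rule. An unprotected high vertex $a$ contributes at most $k$ through the pieces with $a\in F(K)$. In the remaining pairs $a$ is high and $a\notin F(K)$, so $a\in Y_v$ for some $v\in K$ and $K\in\mathcal K_a$. By $(**)$ there are $O(k^2)$ such pairs in which $K$ has a neighbour in $W$. By Lemma~\ref{lem:planar} there are at most $6|S|=O(k^2)$ with $N(K)\subseteq S$. Each contributes at most $k+1$.

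\emph{Paired pieces.} No vertex of $S$ is protected. So for each of the at most $k^2$ pairs of partners, the paired pieces that are not free have at most $2k$ vertices in total, and thus load $O(k)$. The merged free piece also has load $O(k)$. A free piece marked for $a$ and $x$ has load at most $2x$. Since $|S|\le2k^2$ and at most $3k$ vertices are high, the marked free pieces have total load at most
\[
\sum_{a\in S}\sum_{x=1}^{r(a)}\lambda\,\frac{r(a)}{x}\cdot2x=2\lambda\sum_{a\in S}r(a)^2=O(\lambda k^3).
\]

\emph{Plain pieces.} There are $O(k^3)$ low bundles by Lemma~\ref{lem:planar}. Each has $O(\lambda)$ pieces, all of load at most~$6$. The plain pieces with an unprotected high neighbour have at most $3k^2$ vertices in total. In any other bundle that is not large, each high $v\in N$ is protected and has at most $r(v)$ neighbours in the bundle. The load of a piece in such a bundle is at most four times its number of edges to high vertices. By $(*)$ and the protection rule these bundles contribute $O(k^2)\cdot6k$. This proves Claim~C.

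\medskip
The shrinking rule chose $O(k^3)$ vertices, and every piece has positive load. By Lemma~\ref{lem:shrink} and Claim~C, there are now $O(\lambda k^3)$ vertices outside the large bundles. We replace all large bundles simultaneously.

\begin{quote}
{\bf Table rule.} Let a large bundle have neighbourhood $\{a,b\}$, where $p=r(a)\le q=r(b)$. If it has only one neighbour $b$, let $a$ be a new vertex of surplus~$0$. Form the table of all $(x,y,h)\in[0,p]\times[0,q]\times[0,k]$ such that some union of its pieces contains $x$ neighbours of $a$ and $y$ neighbours of $b$ and has weight $h$. The cost of a row is the least cost of such a union. In the cost-free case keep only the least $h$ for each $(x,y)$. Replace the bundle by the gadget of this table between $a$ and $b$, lock $a$ and $b$, and add $\beta$ to $k_v$.
\end{quote}

The table is computed in polynomial time by the usual knapsack dynamic program over the pieces. Planarity is preserved as in the merging rule.

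Merging and shrinking leave protected vertices protected. So no solution deletes a large bundle completely, and no union that defines a row is the whole bundle. A surviving piece of the bundle makes its neighbours survive and connects them. Thus the only effect of the bundle on a solution is to take $x$ neighbours from $a$ and $y$ from $b$, at some weight and cost. By Lemma~\ref{lem:gadget}(ii), the gadget offers the best of these choices, each at an extra weight of exactly $\beta$, and it too stays connected. The new instance is therefore equivalent.

In each gadget $b$ is high and protected, and the gadget has $O(\lambda(p+1)^2q)$ vertices. By $(*)$ and the protection rule, the sum of $q$ over all gadgets is $O(k^3)$. Hence $k_v$ grows by $O(k^3)$, and the gadgets with $p\le2$ have $O(\lambda k^3)$ vertices in total. If $p\ge3$, then $a$ is high and protected as well, so the sum of $p^2q$ over these gadgets is at most $(6k)^3$.

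The output is a planar graph with $O(\lambda k^3)$ vertices. Capping the weights and costs just above the budgets gives the bounds on the number of bits. All steps take polynomial time.\qed
\end{proof}

Frames also give polynomial kernels without planarity.

\begin{theorem}\label{thm:top}
Fix $t\ge2$ and allow as input any graph $G$ that contains no subdivision of $K_t$. Then both problems have polynomial kernels. The output graph is a topological minor of $G$, and $k_v$ and $k_e$ do not increase.
\end{theorem}

\begin{proof}
First remove vertices with surplus outside $[0,k]$ for as long as there are any. Put $m=t^2$, so $G$ has no $K_{m,m}$ subgraph. Put $\theta_m=m-1$ and $\theta_j=k(\theta_{j+1}+1)+1$ for $0\le j<m$.

We build a frame by adapting the greedy procedure of Fafianie and Kratsch~\cite{FK}. For each $\rho\in[1,k]$, start with $W_\rho=\emptyset$ and scan the vertices $v$ of surplus $\rho$. If some $Y\subseteq N(v)$ with $|Y|<m$ already has $\theta_{|Y|}$ common neighbours in $W_\rho$, put $Y_v=Y$. Otherwise add $v$ to $W_\rho$. Then no set $Y$ with $|Y|\le m$ ever has more than $\theta_{|Y|}$ common neighbours in $W_\rho$. Taking $Y=\emptyset$ gives $|W_\rho|\le\theta_0$.

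Let $W=\bigcup_\rho W_\rho$, and let $A$ be the union of $W$ and all the sets $Y_v$. Each vertex in a set $Y_v$ has at least $m$ neighbours in $W$. Hence $|A|\le|W|+(m-1)\binom{|W|}{m}=k^{O(1)}$.

Consider a set $Y_v$ of size $j$ and its $\theta_j$ common neighbours in $W_{r(v)}$. A vertex of $U\setminus Y_v$ equals or is adjacent to at most $\theta_{j+1}+1$ of them, and an edge of $D$ meets at most two. So one of them survives and loses only its neighbours in $U\cap Y_v$, which gives $|U\cap Y_v|=r(v)$. Thus every solution satisfies the equations. This argument stays valid as long as the budgets, $G[A]$ and the surpluses on $A$ are unchanged and no vertex gains a neighbour in $A$.

At most $\binom{|A|}{2}$ pieces have $t$ or more neighbours (compare~\cite{KLPRRSS}). Indeed, assign to each such piece in turn a pair of its neighbours that has not yet been assigned. If this fails for some piece, then $t$ of its neighbours are pairwise joined through distinct pieces, giving a subdivision of $K_t$.

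Group the other pieces by profile and by $\min\{w(K),k+1\}$. There are $k^{O(1)}$ groups. In each group keep the $k+2$ cheapest pieces and discard the rest. By exchanging pieces, we may assume that a solution deletes no discarded piece. In a group that was reduced, two kept pieces $K$ survive in any solution of either instance. Hence $F(K)\cap U=\emptyset$, and in the connected variant $N(K)\not\subseteq U$. Adding or removing further surviving pieces of that group then affects neither~\eqref{eq:deg} nor connectivity, so the instances are equivalent.

Finally, apply Lemma~\ref{lem:shrink} with $X=\emptyset$ to the $k^{O(1)}$ remaining pieces. Each has load at most $(k+1)|A|$.\qed
\end{proof}

\section{The Lower Bounds}

We now show that both exponents in Theorem~\ref{thm:upper} are optimal.

\begin{theorem}\label{thm:lower}
Let $\varepsilon>0$. Unless \collapse, neither DPGGD nor DCPGGD has a compression with $O(k^{4-\varepsilon})$ bits, and neither has a compression with $O(k^{3-\varepsilon})$ bits for cost-free instances. This holds even if $w\equiv1$, $k_e=0$ and $C\le k^2$.
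\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:comp} with $\gamma\in\{3,4\}$. Given $t$ formulas on $n$ variables, let $d=2^\ell\ge2$ be the least power of two with $d^\gamma\ge t$. Put $z=d-1$ if $\gamma=4$ and $z=0$ if $\gamma=3$. Repeating formulas if necessary, we index them as
\[
\varphi(i,x,y,h),\qquad i,x,y\in[0,d-1],\quad h\in[0,z].
\]
Number the triples of variables by $j\in[1,m]$, where $m=\binom n3$. We view an assignment to a triple as a number in $[0,7]$.

For each triple, a solution will look up the clauses of one formula in a table. A planar circuit makes all lookups agree on $i,x,y$ and on a truth assignment, and the two budgets make them agree on $h$. We put $k_e=0$. All elements have weight~$1$, and a switch reaches its prescribed weight by receiving extra leaves. Unspecified costs are~$0$. We explain at the end how vertices are locked.

\head{The tables.}
Put $p=8d-1$ and $q=d-1$. For each $j$ create a locked vertex $a_j$ of surplus $p$ and unlocked vertices $b_{ij}$ of surplus $q$, for $i\in[0,d-1]$. Between $a_j$ and $b_{ij}$ place the gadget $\Gamma_{ij}$ of the following table. It has the row
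\[
(x+d\sigma,\ y,\ y+z-h)\quad\text{of cost }h^2
\]
whenever $\sigma\in[0,7]$ satisfies all clauses of $\varphi(i,x,y,h)$ on triple $j$.

\head{The circuit.}
A \emph{state} consists of numbers $I,X,Y\in[0,d-1]$ and a truth assignment $\psi$, so it has $3\ell+n$ bits. Let $\psi_j\in[0,7]$ be the restriction of $\psi$ to triple $j$. A \emph{port} is a condition that prescribes the values of some of these bits. We list the ports below.

Draw a grid with one horizontal line for each bit and one vertical line for each port. The crossings cut the lines into \emph{segments}, including an end segment at each end of each line. Represent each segment by a switch, whose \emph{value} is $1$ if it is deleted and $0$ otherwise. At each crossing we impose the following constraints.
\begin{itemize}
\item The left and right values are equal. We regard this as the value of the bit.
\item The upper value is $1$ if and only if the lower value is $1$ and the port permits this value of the bit.
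\item On the lowest horizontal line, the lower value is $1$.
\end{itemize}
The assignments of values that meet these constraints correspond bijectively to the states. The top switch of a vertical line is deleted exactly when its port is true.

To enforce the constraints at a crossing, create a locked \emph{crossing vertex} $v$ of surplus $15$ and an adjacent locked vertex $v'$ of surplus~$1$. Attach the four segment switches to $v$ with multiplicities $1,2,4,8$. Their values then determine, and are determined by, the number $\pi\in[0,15]$ of neighbours that they take from $v$. For each permitted $\pi$, add a switch of weight $17$, attached to $v$ with multiplicity $15-\pi$ and to $v'$ with multiplicity~$1$. Exactly one of these switches is deleted, so exactly the permitted combinations of values are possible.

For $j=1,\dots,m$ in turn, the ports from left to right are those in (P1) followed, for each $i$ in turn, by those in (P2) and (P3).
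\begin{enumerate}[(P1)]
\item For $\tau\in[0,\ell+2]$, the port ``bit $\tau$ of $X+d\psi_j$ is $0$''. Attach its top switch to $a_j$ with multiplicity $2^\tau$.
\item The port ``$I=i$''. Attach its top switch with multiplicity~$1$ to a new locked vertex of surplus~$1$ that is adjacent to $b_{ij}$.
\item For $\tau\in[0,\ell-1]$, the port ``$I=i$ and bit $\tau$ of $Y$ is $0$''. Create a vertex $b'$ of surplus~$0$, and a locked vertex of surplus~$1$ adjacent to $b_{ij}$ and $b'$. Create a path $Q$ of $2^\tau$ vertices of surplus~$1$, all adjacent to $b_{ij}$ and $b'$. Join one end of $Q$ to the centre of the top switch.
\end{enumerate}
In (P3) exactly one of $b_{ij},b'$ is deleted. A surviving vertex of $Q$ can thus lose no other neighbour, so $Q$ and the top switch are deleted together or survive together.

Give each segment switch a \emph{twin} switch of the same weight, and attach both with multiplicity~$1$ to a new locked vertex of surplus~$1$. Exactly one of the two is deleted. The total weight $w_0$ of the deleted switches of the circuit is therefore the same for all states. There are $O(md\ell)$ ports, and the top switches in (P1) have total weight $O(md)$. Hence $w_0=O(md\ell(n+\ell))$.

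\head{The balancer.}
Create a locked vertex of surplus~$1$ adjacent to some crossing vertex. For each $g\in[0,z]$, attach to it with multiplicity~$1$ a switch of weight $2+mg$ and cost $m(z^2-g^2)$. With $\beta=p+2q+2$ as before, put
\[
k_v=w_0+m(2q+\ell+\beta+z)+2,\qquad C=mz^2 .
\]

To finish the construction, take for each segment switch one adjacent crossing vertex and join it to the other locked neighbours of that switch. Then lock each locked vertex by giving it a pendant path of $k_v+1$ vertices of surplus~$0$. Deleting the vertex, or any part of the path, would force the deletion of the whole path. As always, surpluses are as specified, and $\delta$ is computed from the final graph.

\head{Planarity.}
Place $b_{ij}$ above its consecutive ports in (P2) and (P3), and place $a_j$ above all the $b_{ij}$. The connections in (P1) reach $a_j$ on the left of the gadgets $\Gamma_{ij}$. Each structure in (P3) has a drawing with $b_{ij}$ and an end of $Q$ on the outer face, so it fits along a curve from its top switch to $b_{ij}$. The vertices $v'$ with their switches, the twins, the balancer and the pendant paths each hang off a single vertex or switch. Finally, a segment switch viewed as one vertex has degree at most three, so the edges added between its neighbours can be drawn alongside it.

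\head{Correctness.}
We describe all sets $U$ that avoid the locked vertices and their pendant paths and satisfy~\eqref{eq:deg}. The circuit determines a state $(I,X,Y,\psi)$, and the balancer determines a number $g$. Fix $j$.

By (P2), the vertex $b_{ij}$ is deleted exactly when $i\ne I$. For such $i$, no inner vertex of $\Gamma_{ij}$ is deleted, by Lemma~\ref{lem:gadget}(i). The ports in (P3) are false, so the paths $Q$ and the vertices $b'$ survive and satisfy~\eqref{eq:deg}.

For $i=I$, the $\ell$ vertices $b'$ are deleted, and the deleted paths $Q$ have $q-Y$ vertices in total. The switches in (P1) take $p-(X+d\psi_j)$ neighbours from $a_j$. So \eqref{eq:deg} holds at $a_j$ and $b_{Ij}$ exactly when $\Gamma_{Ij}$ takes $X+d\psi_j$ neighbours from $a_j$ and $Y$ from $b_{Ij}$. By Lemma~\ref{lem:gadget}(ii), this amounts to choosing $h_j\in[0,z]$ such that
\begin{equation}\label{eq:sat}
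\psi\text{ satisfies all clauses of }\varphi(I,X,Y,h_j)\text{ on triple }j .
\end{equation}
The weight deleted for this $j$, apart from the switches of the circuit, is
\[
q+\ell+(q-Y)+(\beta+Y+z-h_j)=2q+\ell+\beta+z-h_j .
\]

Thus the sets $U$ correspond to the choices of a state, of $g$ and of $h_1,\dots,h_m$ satisfying~\eqref{eq:sat}, and
\[
w(U)=k_v+\sum_{j}(g-h_j),\qquad c(U)=C+\sum_j(h_j^2-g^2).
\]
We finish with a convexity argument in the spirit of Behrend~\cite{Beh}; see also~\cite{ALW}. If both budgets are respected, then
\[
\sum_j(h_j-g)^2=\sum_j(h_j^2-g^2)+2g\sum_j(g-h_j)\le0 .
\]
So $h_j=g$ for all $j$, and $\psi$ satisfies $\varphi(I,X,Y,g)$.

Conversely, if $\psi$ satisfies $\varphi(I,X,Y,g)$, then taking $h_j=g$ for all $j$ gives a set $U$ that meets both budgets. The graph $G-U$ is connected. Indeed, the added edges connect the crossing vertices, the vertices $a_j$ and the other locked neighbours of the segment switches. Every surviving switch is adjacent to a locked vertex. What remains of $\Gamma_{ij}$ is connected to $a_j$ by Lemma~\ref{lem:gadget}. What remains of a structure in (P3) is connected to $b_{ij}$ if $i=I$, and to its top switch otherwise.

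So, for either problem, we have a yes-instance exactly when some formula is satisfiable. The construction takes polynomial time, and
\[
k=k_v=O(md\ell(n+\ell))\le t^{1/\gamma+o(1)}n^{O(1)}.
\]
Moreover $C\le k^2$, and the instance is cost-free if $\gamma=3$. Lemma~\ref{lem:comp} completes the proof.\qed
\end{proof}

\section{Conclusions}

Unless \collapse, the optimal kernel exponent of DPGGD and DCPGGD is $4$ when $C$ is polynomial in $k$, and it is $3$ without costs. Neither connectivity nor edge deletions change these values. Theorem~\ref{thm:top} gives polynomial kernels on every class closed under topological minors except the class of all graphs, where both problems are {\sf W}[1]-hard~\cite{MS,DGHPT}.

We leave three questions open. First, our bound of $O(k^4)$ vertices holds for all costs, but our bounds on the number of bits match only when $\log C\le k^{o(1)}$. The bit complexity for larger costs is a question about compressing large weights; see~\cite{JRW}. Second, the kernel of Theorem~\ref{thm:upper} may increase the parameter, and it introduces weights even if the input has none. Can this be avoided at the same size? Third, we did not optimize the exponent in Theorem~\ref{thm:top}, and we do not know how the best exponent depends on the excluded graph.

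\begin{thebibliography}{99}

\bibitem{ALW}
Abboud, A., Lewi, K., Williams, R.: Losing weight by gaining edges. In: ESA 2014. LNCS, vol. 8737, pp. 1--12. Springer (2014)

\bibitem{Beh}
Behrend, F.A.: On sets of integers which contain no three terms in arithmetical progression. Proc. Natl. Acad. Sci. USA 32(12), 331--332 (1946)

\bibitem{Meta}
Bodlaender, H.L., Fomin, F.V., Lokshtanov, D., Penninkx, E., Saurabh, S., Thilikos, D.M.: (Meta) kernelization. J. ACM 63(5), article 44 (2016)

\bibitem{BJK}
Bodlaender, H.L., Jansen, B.M.P., Kratsch, S.: Kernelization lower bounds by cross-composition. SIAM J. Discrete Math. 28(1), 277--305 (2014). See Theorem~6 of arXiv:1206.5941

\bibitem{Cai}
Cai, L.: Fixed-parameter tractability of graph modification problems for hereditary properties. Inf. Process. Lett. 58(4), 171--176 (1996)

\bibitem{CDFG}
Crespelle, C., Drange, P.G., Fomin, F.V., Golovach, P.A.: A survey of parameterized algorithms and the complexity of edge modification. arXiv:2001.06867 (2020)

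\bibitem{DGHPT}
Dabrowski, K.K., Golovach, P.A., van~'t Hof, P., Paulusma, D., Thilikos, D.M.: Editing to a planar graph of given degrees. J. Comput. Syst. Sci. 85, 168--182 (2017). arXiv:1508.02773

\bibitem{DvM}
Dell, H., van Melkebeek, D.: Satisfiability allows no nontrivial sparsification unless the polynomial-time hierarchy collapses. J. ACM 61(4), article 23 (2014)

\bibitem{EKMR}
Etscheid, M., Kratsch, S., Mnich, M., R\"oglin, H.: Polynomial kernels for weighted problems. J. Comput. Syst. Sci. 84, 1--10 (2017)

\bibitem{FK}
Fafianie, S., Kratsch, S.: A shortcut to (sun)flowers: Kernels in logarithmic space or linear time. arXiv:1504.08235 (2015)

\bibitem{FT}
Frank, A., Tardos, \'E.: An application of simultaneous Diophantine approximation in combinatorial optimization. Combinatorica 7(1), 49--65 (1987)

\bibitem{FNN}
Froese, V., Nichterlein, A., Niedermeier, R.: Win-win kernelization for degree sequence completion problems. In: SWAT 2014. LNCS, vol. 8503, pp. 194--205. Springer (2014)

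\bibitem{Gol}
Golovach, P.A.: Editing to a graph of given degrees. Theor. Comput. Sci. 591, 72--84 (2015)

\bibitem{JRW}
Jansen, B.M.P., Roy, S.K., W{\l}odarczyk, M.: On the hardness of compressing weights. arXiv:2107.02554 (2021)

\bibitem{KLPRRSS}
Kim, E.J., Langer, A., Paul, C., Reidl, F., Rossmanith, P., Sau, I., Sikdar, S.: Linear kernels and single-exponential algorithms via protrusion decompositions. In: ICALP 2013. LNCS, vol. 7965, pp. 613--624. Springer (2013)

\bibitem{LY}
Lewis, J.M., Yannakakis, M.: The node-deletion problem for hereditary properties is NP-complete. J. Comput. Syst. Sci. 20(2), 219--230 (1980)

\bibitem{MS}
Mathieson, L., Szeider, S.: Editing graphs to satisfy degree constraints: A parameterized approach. J. Comput. Syst. Sci. 78(1), 179--191 (2012)

\bibitem{MT}
Moser, H., Thilikos, D.M.: Parameterized complexity of finding regular induced subgraphs. J. Discrete Algorithms 7(2), 181--190 (2009)

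\bibitem{PRS}
Philip, G., Raman, V., Sikdar, S.: Polynomial kernels for dominating set in graphs of bounded degeneracy and beyond. ACM Trans. Algorithms 9(1), article 11 (2012)

\end{thebibliography}
\end{document}
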